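\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\mathcode`\;="203B
\newcommand\f[1]{{\mathfrak{#1}}}
\newcommand\conv{^{\scriptstyle\smallsmile}}
\newcommand\ident{{1\mskip-1.4mu\textnormal{\rq}}}
\newcommand\cy[1]{\mathsf{c}_{#1}}
\newcommand\dg[1]{\mathsf{d}_{#1}}
\newcommand\su[2]{\mathsf{s}^{#1}_{#2}}
\newcommand\Ra{\mathfrak{Ra}\,}
\newcommand\Cm{\mathfrak{Cm}\,}
\newcommand\Ly{\mathfrak{Ly}}
\newcommand\RaCA[1]{\mathsf{RaCA}_{#1}}
\newcommand\RaRCA[1]{\mathsf{RaRCA}_{#1}}

\begin{document}

\title[Limits of axiomatization in the calculus of relations]{On the limits of axiomatization in the calculus of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarski's ten axioms for the calculus of relations characterize the relation algebra reducts of four-dimensional cylindric algebras. It is proved that no such characterization exists in any higher dimension: for every $\alpha\ge5$, the class $\RaCA\alpha$ of reducts is not elementary, and it cannot even be defined by infinitary sentences. This question had remained open after Hirsch's proof of non-elementarity was withdrawn in 2013. It is also proved that the class of strongly representable atom structures is not closed under elementary equivalence, or even under ultrapowers. Finally, Tarski's axioms are extended to a decidable, independent set of equations that axiomatizes the representable relation algebras.
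\end{abstract}

\maketitle

\section{Introduction}

The axiomatic treatment of the calculus of relations begun by Tarski~\cite{t41} in 1941 led to a system of ten equations, whose models are called \textit{relation algebras}. Andr\'eka, Givant, Jipsen, and N\'emeti~\cite{agjn} showed that none of the ten can be omitted. It had long been known that some true laws are missing from the system, because Lyndon~\cite{l50} had found a relation algebra that is not representable as an algebra of binary relations. Tarski~\cite{t55} proved that the representable algebras can be characterized by equations, and Monk~\cite{mo64} proved that infinitely many are needed.

What the ten axioms do characterize was determined by Maddux. A cylindric algebra of dimension $\alpha$ is the algebraic counterpart of a theory formulated with $\alpha$ variables. The elements that depend only on the first two variables form its \textit{relation algebra reduct}, which corresponds to the algebra of \textit{all} binary relations definable in the theory. The class of algebras isomorphic to these reducts is denoted by $\RaCA\alpha$. Maddux's result is that $\RaCA4$ is exactly the class of relation algebras (see \cite{ma78}, and Section~5.3 of \cite{hmt}).

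One naturally asks for axioms that do the same for five or more variables. Equations cannot suffice, since $\RaCA\alpha$ is not closed under subalgebras when $\alpha\ge5$ (see Maddux~\cite{ma90} and N\'emeti--Simon~\cite{ns}). The question is therefore whether arbitrary first-order sentences suffice. Hirsch~\cite{h07} showed that the class is pseudo-elementary, and he published a proof that it is not elementary. That proof contained an error. The corrigendum~\cite{h13} retains the conclusion only for larger classes, which contain all complete subalgebras of reducts. As far as we know, the question about $\RaCA\alpha$ itself has remained open.

Our principal result, Theorem~\ref{T:main}, answers it for every $\alpha\ge5$, finite or infinite. There are no such axioms, even if infinite conjunctions and infinite strings of quantifiers are allowed. The proof uses the algebras that Lyndon~\cite{l61} associated with affine planes. Their atoms, apart from the identity, are the directions in the plane, and their operations treat the directions as a set without structure. With five variables one can prove that five sides of a complete quadrangle determine the direction of the sixth. In a reduct this produces bijections between certain sets of directions, and no sentence about the relation algebra can guarantee that these bijections exist. The idea of exploiting a difference of cardinalities in this way is taken from Sayed Ahmed's proof~\cite{sa} that neat reducts of cylindric algebras do not form an elementary class.

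The second result concerns axioms on atoms. An atom structure is \textit{strongly representable} if the algebra of all its subsets is representable. Hirsch and Hodkinson~\cite{hh02a} used Erd\H os graphs to show that the class of these structures is not closed under ultraproducts. Their examples leave open whether the first-order theory of an atom structure at least determines whether it is strongly representable. Theorem~\ref{T:str} shows that it does not. From their paper we take the device of labelling edges with a specially chosen ultrafilter. Our way of forcing labels is in the spirit of the rainbow construction of~\cite{hh02}.

The third result returns to the subject of \cite{agjn}. Theorem~\ref{T:ind} says that all the missing laws can be supplied without making any axiom, old or new, redundant. The proof combines the independence models of \cite{agjn} with the Lyndon algebras used by Monk~\cite{mo64} and J\'onsson~\cite{j91}.

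Two related questions are not settled here. The statement in \cite{h07} covered every class lying between the reducts and their complete subalgebras. Our examples are completely representable, and they do not yield that statement in full. Nor do we decide whether the representable relation algebras have a first-order axiomatization with finitely many variables (see \cite{eh}).

\section{Axioms and fundamental notions}\label{S:notions}

The algebras of the calculus of relations have the form $\f A=(A,+,-,\,;\,,{}\conv,\ident)$. The terms $r\cdot s$, $1$, and $0$ abbreviate $-(-r+-s)$, $\ident+-\ident$, and $-1$ respectively.

\begin{definition}
A \textit{relation algebra} is a model of the following equations.
\begin{alignat*}{4}
&\text{(R1)}\ \ &&r+s=s+r, &\qquad&\text{(R6)}\ \ &&(r\conv)\conv=r,\\
&\text{(R2)}&&r+(s+t)=(r+s)+t, &&\text{(R7)}&&(r;s)\conv=s\conv;r\conv,\\
&\text{(R3)}&&{-(-r+s)}+{-(-r+-s)}=r, &&\text{(R8)}&&(r+s);t=r;t+s;t,\\
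&\text{(R4)}&&r;(s;t)=(r;s);t, &&\text{(R9)}&&(r+s)\conv=r\conv+s\conv,\\
&\text{(R5)}&&r;\ident=r, &&\text{(R10)}\ \ &&r\conv;-(r;s)+-s=-s.
\end{alignat*}
It is \textit{representable} if it is isomorphic to an algebra of subrelations of an equivalence relation, under union, relative complement, composition, converse, and the identity relation.
\end{definition}

Every relation algebra is a subdirect product of simple ones, and in a simple relation algebra $1;r;1=1$ for all $r\ne0$ (see \cite{jt}). Consequently, from any quantifier-free formula one can compute a term $t$ such that the formula is equivalent to $t=0$ in all simple relation algebras.

An \textit{atom structure} is a set $S$ equipped with a subset of identity atoms, a converse function, and a set of \textit{consistent} triples. Its \textit{complex algebra} $\Cm S$ is the Boolean algebra of all subsets of $S$, with the set of identity atoms as $\ident$, with converse formed elementwise, and with
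\[
r;s=\{z:(x,y,z)\text{ is consistent for some }x\in r\text{ and }y\in s\}.
\]
The structure $S$ is \textit{strongly representable} if $\Cm S$ is a representable relation algebra.

A \textit{cylindric algebra} $\f C$ of dimension $\alpha$ is a Boolean algebra with commuting closure operators $\cy i$ and constants $\dg{ij}$, for $i,j<\alpha$, satisfying the axioms of \cite{hmt}. These play the roles of existential quantifiers and of equations between variables. For $i\ne k$, the substitution $\su ikx=\cy i(\dg{ik}\cdot x)$ is a Boolean endomorphism. We use the elementary laws
\begin{equation}\label{E:ca1}
\cy i(x\cdot\cy iy)=\cy ix\cdot\cy iy,\qquad \dg{ik}\cdot\su ikx=\dg{ik}\cdot x,
\end{equation}
and, for elements with $\cy kx=x$,
\begin{equation}\label{E:ca2}
\cy k(\dg{ik}\cdot x)=x,\qquad \cy k\su ikx=\cy ix.
\end{equation}
For $\alpha\ge3$, the \textit{relation algebra reduct} $\Ra\f C$ consists of the elements fixed by $\cy i$ for all $i\ge2$, with the Boolean operations of $\f C$ and with
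\[
r;s=\cy2(\su12r\cdot\su02s),\qquad r\conv=\su20\su01\su12r,\qquad\ident=\dg{01}.
\]
We write $\RaRCA\alpha$ for the subclass of $\RaCA\alpha$ that comes from representable cylindric algebras. If $\alpha\ge5$, the elements fixed by $\cy i$ for all $i\ge5$ form a cylindric algebra of dimension $5$ with the same reduct. Hence
\[
\RaRCA\alpha\subseteq\RaCA\alpha\subseteq\RaCA5 .
\]

The following lemma collects the standard laws for substituting the variables $i,j$ for the variables $0,1$ in an element of the reduct. See Sections 1.5 and 5.3 of \cite{hmt} and Chapter~13 of \cite{hh02}.

\begin{lemma}\label{L:subst}
Let $\f C$ be a cylindric algebra of dimension $5$. For distinct $i,j<5$ there is a Boolean isomorphism $r\mapsto r_{ij}$ from $\Ra\f C$ onto the algebra of elements that are fixed by $\cy k$ for all $k\ne i,j$. If $i,j,k$ are distinct, then
\[
\ident_{ij}=\dg{ij},\qquad (r\conv)_{ij}=r_{ji},\qquad \su jkr_{ij}=r_{ik},\qquad \cy k(r_{ik}\cdot s_{kj})=(r;s)_{ij}.
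\]
\end{lemma}

The maps are onto because $r_{01}=r$, and because $\su jk$ and $\su kj$ are mutually inverse isomorphisms between the algebras belonging to $\{i,j\}$ and $\{i,k\}$. This surjectivity is what distinguishes a reduct from a subalgebra of a reduct.

\section{Lyndon algebras}\label{S:lyndon}

Let $D$ be a set with at least four elements, called \textit{directions}. The \textit{Lyndon algebra} $\Ly(D)$ consists of all subsets of $D\cup\{\ident\}$. We identify each atom with its only member. Converse is the identity function, $\ident$ is the identity element, and relative multiplication distributes over arbitrary unions. For distinct directions $a$ and $b$,
\[
a;a=\{a,\ident\}\qquad\text{and}\qquad a;b=D\setminus\{a,b\}.
\]
This is a simple relation algebra~\cite{l61}.

\begin{lemma}\label{L:plane}
Let $F$ be a field with at least three elements, and let $D$ be the set of one-dimensional subspaces of $F^2$. Then $\Ly(D)$ belongs to $\RaRCA\alpha$ for every $\alpha\ge3$.
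\end{lemma}

\begin{proof}
Let $U=F^2$, and let $G$ be the group of maps $u\mapsto tu+v$, where $t$ is a non-zero scalar and $v\in U$. The orbits of $G$ on $U\times U$ are the identity relation and, for each $a\in D$, the set of pairs of distinct points whose difference lies in $a$. These orbits compose according to the table above. So the $G$-invariant binary relations form a copy of $\Ly(D)$.

The $G$-invariant subsets of $U^\alpha$ that depend on only finitely many coordinates form a cylindric set algebra $\f C$. Such a set is fixed by $\cy i$ for all $i\ge2$ exactly when it depends only on the first two coordinates. Thus $\Ra\f C$ is isomorphic to the algebra of $G$-invariant binary relations.
\end{proof}

For finite $n\ge4$, write $\f L_n$ for the Lyndon algebra with $n$ directions. By Lyndon's theorem~\cite{l61}, $\f L_n$ is representable if and only if there is a projective plane of order $n-1$. The next lemma contains the observations behind J\'onsson's theorem~\cite{j91} on the number of variables in an equational basis.

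\begin{lemma}\label{L:finite}
A subalgebra of $\f L_n$ generated by $k$ elements has at most $2^k$ atoms other than $\ident$. Every proper subalgebra of $\f L_n$ is representable and is not isomorphic to a Lyndon algebra.
\end{lemma}

\begin{proof}
Consider a partition of $D$. If $r$ is a block, then $r;r$ is $r+\ident$ when $r$ is a singleton, and is $1$ otherwise. If $r$ and $s$ are distinct blocks, then $r;s$ is obtained from $D$ by removing those of the two blocks that are singletons. Hence the blocks and $\ident$ are the atoms of a subalgebra. It follows that subalgebras are generated by the Boolean operations and $\ident$ alone, which gives the first assertion.

A proper subalgebra has a block $r$ with at least two elements. Since $r;r=1$, it is not a Lyndon algebra. Adding new directions to $r$ does not change the multiplication table. So the subalgebra embeds into $\f L_{p+1}$ for every prime $p\ge n$, and is therefore representable.
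\end{proof}

\section{Relation algebra reducts}\label{S:main}

For an infinite cardinal $\kappa$, the language $L_{\infty\kappa^+}$ allows conjunctions of arbitrary sets of formulas, and quantification over at most $\kappa$ variables at once. An \textit{infinitary sentence} is a sentence in one of these languages.

\begin{theorem}\label{T:main}
For every infinite cardinal $\kappa$ there are relation algebras $\f B\subseteq\f A$ with the following properties.
\begin{enumerate}
\item[(i)] $\f A$ belongs to $\RaRCA\alpha$ for every $\alpha\ge3$.
\item[(ii)] $\f B$ is an $L_{\infty\kappa^+}$-elementary subalgebra of $\f A$.
\item[(iii)] $\f B$ does not belong to $\RaCA5$.
\end{enumerate}
Consequently, if $\alpha\ge5$, then no class between $\RaRCA\alpha$ and $\RaCA5$ is definable by a set of first-order or infinitary sentences. In particular, $\RaCA\alpha$ is not elementary.
\end{theorem}

The final assertions follow from (i)--(iii), since any set of infinitary sentences is contained in a single language $L_{\infty\kappa^+}$.

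To construct the algebras, put $\mu=2^\kappa$ and $\lambda=\mu^+$. Take a field $F$ of cardinality $\lambda^{++}$, let $D$ be the set of one-dimensional subspaces of $F^2$, and put $\f A=\Ly(D)$. Property (i) holds by Lemma~\ref{L:plane}. Fix a set $E\subseteq D$ of cardinality $\lambda^+$, and define
\[
B=\{r\in A:\ |r\setminus E|\le\lambda\ \text{ or }\ |(-r)\setminus E|\le\lambda\}.
\]
The set $B$ contains $E$ and all sets of cardinality at most $\lambda$. It is closed under complements and under unions of at most $\lambda$ sets. The relative product of two subsets of $D$ is finite or cofinite, so $B$ is also closed under relative multiplication. Thus $B$ is the universe of a subalgebra $\f B$ with the same atoms as $\f A$.

An element of $\f B$ that is disjoint from $E$ has cardinality at most $\lambda$ or exactly $\lambda^{++}$. In particular,
\begin{equation}\label{E:gap}
\text{no element of $\f B$ of cardinality $\lambda^+$ is disjoint from $E$.}
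\end{equation}
Properties (ii) and (iii) are verified in the next two sections.

\section{Indistinguishability of $\f A$ and $\f B$}

In both algebras, an atom $z$ lies below $r;s$ if and only if $z\le x;y$ for some atoms $x\le r$ and $y\le s$. The condition $z\le x;y$ depends only on the equalities that hold among $x$, $y$, $z$, and $\ident$. So one first-order formula defines relative multiplication in both algebras from the Boolean operations and $\ident$. Converse is the identity function. It therefore suffices to prove (ii) for the Boolean algebras with the constant $\ident$.

Consider sequences $(r_i)_{i\in I}$ in $\f A$ and $(s_i)_{i\in I}$ in $\f B$, with $|I|\le\kappa$, that have the value $\ident$ at a designated index. Each set $J\subseteq I$ determines a \textit{cell}
\[
\bigcap_{i\in J}r_i\ \cap\bigcap_{i\in I\setminus J}-r_i
\]
of the first sequence, and a corresponding cell of the second. There are at most $\mu$ cells on each side, and those of the second sequence belong to $\f B$. Say that the sequences \textit{match} if
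\[
\min(|Z|,\lambda)=\min(|Z'|,\lambda)
\]
for all corresponding cells $Z$ and $Z'$. Matching sequences have the same empty cells, so they satisfy the same Boolean equations.

\begin{lemma}\label{L:forth}
If two sequences match, and one of them is extended by at most $\kappa$ terms, then the other has a matching extension in its own algebra.
\end{lemma}

\begin{proof}
The given extension divides each old cell $Z$ into at most $\mu$ new cells $Z_\tau$. We divide the corresponding old cell $Z'$ into sets $Z'_\tau$ as follows.

If $|Z|<\lambda$, transfer the division by a bijection from $Z$ to $Z'$. If $|Z|\ge\lambda$, then some new cell $Z_\sigma$ has at least $\lambda$ elements, because $\lambda=\mu^+$. For $\tau\ne\sigma$, choose pairwise disjoint sets $Z'_\tau\subseteq Z'$ of cardinality $\min(|Z_\tau|,\lambda)$, leaving at least $\lambda$ elements of $Z'$ unused. This is possible because $|Z'|\ge\lambda=\mu\cdot\lambda$. Let $Z'_\sigma$ consist of the unused elements.

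If $Z'$ is in $\f B$, then so are all the sets $Z'_\tau$. Indeed, each has cardinality at most $\lambda$, or is obtained from $Z'$ by removing at most $\lambda$ elements. Each new term in the given extension is a union of new cells. Answer it with the union of the corresponding sets on the other side. These are unions of at most $\mu$ sets, so they belong to the required algebra, and the extended sequences match.
\end{proof}

By induction on formulas, matching sequences satisfy the same formulas of $L_{\infty\kappa^+}$. Lemma~\ref{L:forth} provides the step for quantifiers. A sequence in $\f B$ matches itself, regarded as a sequence in $\f A$, and so (ii) holds.

\section{Failure of $\f B$ to be a reduct}

Assume, for a contradiction, that $\f B=\Ra\f C$ for a cylindric algebra $\f C$ of dimension~$5$. We do not assume that $\f C$ is representable. We use the notation of Lemma~\ref{L:subst}, and note that $r_{ij}=r_{ji}$ for all $r$ in $\f B$.

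The first lemma is an algebraic form of the fact that two lines with different directions meet in at most one point. It is here that the fifth variable is needed.

\begin{lemma}\label{L:apex}
Let $i,j,k<4$ be distinct, let $a$ and $b$ be distinct directions, and put $p=a_{ik}\cdot b_{jk}$. If $z\in\f C$ and $\cy4z=z$, then $p\cdot\cy k(p\cdot z)\le z$.
\end{lemma}

\begin{proof}
Put $p'=\su k4p=a_{i4}\cdot b_{j4}$. By Lemma~\ref{L:subst},
\[
p\cdot p'\le\cy i(a_{ki}\cdot a_{i4})\cdot\cy j(b_{kj}\cdot b_{j4})=\bigl((a;a)\cdot(b;b)\bigr)_{k4}=\ident_{k4}=\dg{k4}.
\]
Both $p$ and $p\cdot z$ are fixed by $\cy4$. Using \eqref{E:ca1} and \eqref{E:ca2}, we obtain
\begin{align*}
p\cdot\cy k(p\cdot z)&=p\cdot\cy4(p'\cdot\su k4z)=\cy4(p\cdot p'\cdot\su k4z)\\
&\le\cy4(\dg{k4}\cdot\su k4z)=\cy4(\dg{k4}\cdot z)=z.\qedhere
\end{align*}
\end{proof}

A \textit{quadrangle} is an assignment $Q$ of a direction $Q(ij)$ to each of the six unordered pairs of distinct indices below $4$, such that the element
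\[
[Q]=\prod_{i<j<4}Q(ij)_{ij}
\]
of $\f C$ is non-zero.

\begin{lemma}\label{L:sixth}
Let $\{i,j,k,l\}=\{0,1,2,3\}$. Suppose that two quadrangles $Q$ and $Q'$ agree on all pairs except possibly $kl$, and that
\[
Q(ik)\ne Q(jk)\qquad\text{and}\qquad Q(il)\ne Q(jl).
\]
Then $Q(kl)=Q'(kl)$.
\end{lemma}

\begin{proof}
Write $[Q]=m\cdot p\cdot q\cdot z$, where
\begin{alignat*}{2}
m&=Q(ij)_{ij},&\qquad p&=Q(ik)_{ik}\cdot Q(jk)_{jk},\\
z&=Q(kl)_{kl},&q&=Q(il)_{il}\cdot Q(jl)_{jl}.
\end{alignat*}
The element $\cy k\cy l[Q]$ is non-zero, lies below $m$, and is fixed by $\cy k$, $\cy l$, and $\cy4$. By Lemma~\ref{L:subst} it has the form $r_{ij}$ with $r$ in $\f B$. Since $Q(ij)$ is an atom of $\f B$, it must equal $m$. Therefore
\[
m\le\cy k\cy l(p\cdot q\cdot z)=\cy k\bigl(p\cdot\cy l(q\cdot z)\bigr).
\]
Lemma~\ref{L:apex} now gives $m\cdot p\le\cy l(q\cdot z)$, and a second application gives $m\cdot p\cdot q\le z$. Consequently,
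\[
0\ne[Q']=m\cdot p\cdot q\cdot Q'(kl)_{kl}\le\bigl(Q(kl)\cdot Q'(kl)\bigr)_{kl}.
\]
The atoms $Q(kl)$ and $Q'(kl)$ are therefore equal.
\end{proof}

Fix three distinct directions $b,e,f$ outside $E$, and let $H=D\setminus(E\cup\{b,e,f\})$. For $a\in H$, put
\[
g_a=a_{02}\cdot b_{12}\cdot e_{03}\cdot f_{13}.
\]
Lemma~\ref{L:subst} gives
\begin{equation}\label{E:proj}
\cy2\cy3g_a=\bigl((a;b)\cdot(e;f)\bigr)_{01},\qquad
\cy0\cy1g_a=\bigl((a;e)\cdot(b;f)\bigr)_{23}.
\end{equation}
It also shows that for each $r$ in $\f B$ there are elements $T_a(r)$ and $T'_a(r)$ of $\f B$ with
\[
T_a(r)_{23}=\cy0\cy1(g_a\cdot r_{01}),\qquad T'_a(r)_{01}=\cy2\cy3(g_a\cdot r_{23}).
\]
By \eqref{E:proj}, neither element contains $\ident$. By \eqref{E:ca1},
\begin{equation}\label{E:conj}
T_a(r)\cdot s\ne0\iff g_a\cdot r_{01}\cdot s_{23}\ne0\iff r\cdot T'_a(s)\ne0.
\end{equation}
For directions $x$ and $y$, write $x\mathrel{R_a}y$ if $g_a\cdot x_{01}\cdot y_{23}\ne0$. This says that the six directions occurring in the product form a quadrangle.

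\begin{lemma}\label{L:image}
For each $a\in H$, the relation $R_a$ maps $E$ bijectively onto the element $T_a(E)$ of $\f B$. For given $x,y\in E$, there is at most one $a\in H$ with $x\mathrel{R_a}y$.
\end{lemma}

\begin{proof}
Let $x\in E$. Since $x$ differs from $a,b,e,f$, the first equation in \eqref{E:proj} shows that $g_a\cdot x_{01}\ne0$. Hence $T_a(x)$ contains a direction $y$, and $x\mathrel{R_a}y$ by \eqref{E:conj}.

Apply Lemma~\ref{L:sixth} with $kl=23$. Its hypothesis holds because $a\ne b$ and $e\ne f$, so $R_a$ is a partial function. Apply it again with $kl=01$. The hypothesis holds because $a\ne e$ and $b\ne f$, so this function is injective.

By \eqref{E:conj}, a direction $y$ belongs to $T_a(E)$ exactly when $T'_a(y)$ contains some $x\in E$, that is, exactly when $x\mathrel{R_a}y$ for some $x\in E$. This proves the first assertion.

Finally, suppose that $x\mathrel{R_a}y$ and $x\mathrel{R_{a'}}y$, with $x,y\in E$. The two quadrangles agree except possibly on the pair $02$. The other directions at the index $0$ are $x$ and $e$, and those at the index $2$ are $b$ and $y$. Since $e$ and $b$ lie outside $E$, Lemma~\ref{L:sixth} applies and gives $a=a'$.
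\end{proof}

By the second assertion of Lemma~\ref{L:image}, at most $|E\times E|=\lambda^+$ directions $a\in H$ have the property that $T_a(E)$ meets $E$. Since $|H|=\lambda^{++}$, some $T_a(E)$ is disjoint from $E$. By the first assertion, this element of $\f B$ has cardinality $\lambda^+$. That contradicts \eqref{E:gap}. Property (iii) follows, and the proof of Theorem~\ref{T:main} is complete.

\section{A family of atom structures}\label{S:family}

An \textit{incidence structure} consists of two non-empty sets $X$ and $Y$ and a relation between them. When $x$ is related to $y$, we say that $x$ is a \textit{member} of $y$. With each incidence structure we associate an atom structure $S(X,Y)$.

Think of points of four sorts, $1,2,3,4$. The letters $p,q,r,z$ will denote points of these respective sorts. An edge between points of sorts $i$ and $j$ carries a colour from a set $P_{ij}=P_{ji}$, as follows:
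\[
\begin{array}{lll}
P_{11}=\{\ident,t,n\},&P_{22}=P_{33}=\{\ident,n\},&P_{44}=\{\ident,d_1,d_2,d_3\},\\[2pt]
P_{12}=\{a,n\},&P_{13}=\{b,n\},&P_{14}=\{k,l,m_1,m_2\},\\[2pt]
P_{23}=Y,&P_{24}=X\cup\{n\},&P_{34}=\{c,n\}.
\end{array}
\]
The named colours are distinct and lie outside $X\cup Y$. Write $uv$ for the colour of the edge between $u$ and $v$. A triangle with an edge coloured $\ident$ is permitted exactly when its other two edges have the same colour. Any other triangle is permitted unless it has one of the following forms.
\begin{enumerate}
\item[(F1)] $qr=y$, $qz=x$, $rz=c$, where $x\in X$ is not a member of $y$.
\item[(F2)] $pq=a$, $qz\in X$, $pz=m_1$.
\item[(F3)] $pr=b$, $rz=c$, $pz=m_2$.
\item[(F4)] $pp'=t$, $pz=p'z=l$.
\item[(F5)] $qz$ and $qz'$ are distinct elements of $X$, and $zz'=d_1$.
\item[(F6)] $rz=rz'=c$, $zz'=d_2$.
\item[(F7)] $pz=pz'=k$, $zz'=d_3$.
\end{enumerate}
The neutral colour $n$ does not occur in this list.

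The atoms of $S(X,Y)$ are the triples $(i,\gamma,j)$ with $\gamma\in P_{ij}$. The identity atoms are those of the form $(i,\ident,i)$, and the converse of $(i,\gamma,j)$ is $(j,\gamma,i)$. A triple of atoms is consistent if it has the form
\[
\bigl((i,\gamma,j),\,(j,\delta,h),\,(i,\varepsilon,h)\bigr)
\]
and describes a permitted triangle.

\begin{lemma}\label{L:nonrep}
Suppose that $X$ has a partition $X_1,X_2,X_3$ such that every $y\in Y$ has a member in each part. Then $\Cm S(X,Y)$ is not representable.
\end{lemma}

\begin{proof}
Suppose there is a representation. The atoms with named colours, together with the sets of atoms determined by $X_1$, $X_2$, $X_3$, and $Y$ and their converses, form a finite partition of the unit. Each pair in the represented unit therefore has one of these colours or sets of colours.

Choose points $p,p'$ with $pp'=t$. The triangles with colours $t,a,a$ and $t,b,b$ are permitted, so there are points $q,r$ with
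\[
pq=p'q=a\qquad\text{and}\qquad pr=p'r=b.
\]
The pair $(q,r)$ lies in the relation determined by $Y$. By hypothesis, every atom $(2,y,3)$ lies below the relative product of $\{(2,x,4):x\in X_i\}$ and $(4,c,3)$, for each $i$. Hence there are points $z_1,z_2,z_3$ with $(q,z_i)$ in the relation determined by $X_i$ and with $rz_i=c$. These points are distinct, because the sets $X_i$ are disjoint.

By (F2) and (F3), each of $pz_i$ and $p'z_i$ is $k$ or $l$. By (F4), at least one of them is $k$. Two of the three points, say $z_i$ and $z_j$, are therefore joined by $k$ to the same one of $p,p'$. Now (F5), (F6), and (F7) exclude all three possible colours for the edge between $z_i$ and $z_j$.
\end{proof}

\begin{lemma}\label{L:rep}
Suppose that some $y_0\in Y$ has at most one member, and that some $y_1\in Y$ has every element of $X$ as a member. Then $\Cm S(X,Y)$ is representable.
\end{lemma}

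\begin{proof}
A \textit{network} is a set of sorted points in which each edge between distinct points has a colour other than $\ident$, and all triangles are permitted. A point $p$ is \textit{attached} to a pair $(q,r)$ if $pq=a$ and $pr=b$. The pair is \textit{special} if two points attached to it are joined by $t$. A network is \textit{safe} if every special pair has the colour $y_0$.

A \textit{requirement} asks for a point of a given sort, joined to one or two given points by given colours other than $\ident$. If there are two given points, the resulting triangle must be permitted. We show that any requirement on a safe network can be met by adding one point and keeping the network safe. Call the one or two required edges \textit{prescribed}, and the other edges at the new point \textit{free}. Only triangles with a free edge need to be checked. Free edges not mentioned below receive the colour~$n$.

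Suppose first that the new point has sort $1$. If both $a$ and $b$ are prescribed, colour its free edges to sort $4$ with $l$. Otherwise use $m_1$ if $a$ is not prescribed, and $m_2$ if it is. This avoids (F2) and (F3). It avoids (F4) because $t$ is not prescribed when $l$ is used. No new special pair arises, since that would take three prescribed edges, coloured $a$, $b$, and $t$.

Suppose next that the new point has sort $2$ or $3$. Colour its free edges to the other of these two sorts with $y_1$ if an edge to sort $4$ is prescribed, and with $y_0$ otherwise. This avoids (F1). The new point can belong to a special pair only if both prescribed edges lead to sort $1$, and in that case the pair receives the colour $y_0$.

Finally, suppose that the new point $z$ has sort $4$. No new special pair can arise. If no colour from $X$ is prescribed, use $m_1$ for the free edges to sort $1$, and $d_1$ for those to sort $4$. If a colour from $X$ is prescribed but $c$ is not, use $m_2$ and $d_2$ instead. Inspection of (F2), (F3), (F5), and (F6) shows that these choices create no forbidden triangle.

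There remains the case in which $qz=x\in X$ and $rz=c$ are prescribed. For a point $p$ that is not attached to $(q,r)$, put $pz=m_1$ if $pq\ne a$, and $pz=m_2$ otherwise. This avoids (F2) and (F3).

If $(q,r)$ is not special, join $z$ to all attached points by $l$, and to all old points of sort $4$ by $d_3$. Then (F4) is avoided because no two attached points are joined by $t$, and (F7) is avoided because $z$ has no edge coloured $k$.

If $(q,r)$ is special, join $z$ to all attached points by $k$. For an old point $z'$ of sort $4$, put $zz'=d_2$ if $rz'\ne c$, and $zz'=d_1$ if $rz'=c$. This avoids (F6) and (F7). To check (F5), suppose that $rz'=c$ and $qz'=x'\in X$. The network is safe, so $qr=y_0$. By (F1), both $x$ and $x'$ are members of $y_0$, and hence $x=x'$. This completes the extension step.

The union of a chain of safe networks is safe. Starting from one point and iterating transfinitely, we obtain a network that meets all of its requirements. Every ordered pair of its points determines an atom, equal points determining an identity atom. The requirements with one given point ensure that every atom occurs. Assign to each set of atoms the set of pairs whose atom belongs to it. This map is injective and preserves the Boolean operations, converse, and the identity. It preserves relative multiplication because all triangles are permitted and all requirements are met.
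\end{proof}

\section{Strong representability and elementary equivalence}

\begin{theorem}\label{T:str}
There is a strongly representable atom structure with a countable elementary substructure that is not strongly representable. The class of strongly representable atom structures is therefore closed neither under elementary equivalence nor under ultrapowers.
\end{theorem}

\begin{proof}
Let $X$ be the set of natural numbers, and $Y$ the set of its infinite subsets, with ordinary membership. Put $S=S(X,Y)$.

By the J\'onsson--Tarski theorem~\cite{jt}, the algebra $\Cm S$ embeds into the complex algebra of the structure formed by its ultrafilters. In that structure, a triple of ultrafilters is consistent if every choice of one set from each of them contains a consistent triple of atoms. Let $X^*$ and $Y^*$ be the sets of ultrafilters on $X$ and $Y$. Call $\xi\in X^*$ a member of $\eta\in Y^*$ if
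\[
\{y\in Y:y\cap V\ne\varnothing\}\in\eta\qquad\text{for every }V\in\xi.
\]
The structure of ultrafilters of $\Cm S$ is then $S(X^*,Y^*)$. Indeed, $S$ consists of finitely many named atoms, two copies of $X$, and two copies of $Y$. The displayed condition is exactly the condition for consistency in (F1). In (F5) and in the identity rule, consistency says that all sets in one ultrafilter meet all sets in the other, which means that the ultrafilters are equal. The other rules do not distinguish among the elements of $X$ or of $Y$.

We check the hypotheses of Lemma~\ref{L:rep} for $(X^*,Y^*)$. Every $\xi$ is a member of the principal ultrafilter on $Y$ determined by the set $X$. Next, fix a non-principal ultrafilter $\xi_0$ on $X$. The sets
\[
\{y\in Y:y\subseteq V\},\qquad V\in\xi_0,
\]
have the finite intersection property, so they belong to some $\eta_0\in Y^*$. Suppose $\xi$ is a member of $\eta_0$. For all $W\in\xi$ and $V\in\xi_0$, some subset of $V$ then meets $W$. Hence $\xi=\xi_0$, and $\eta_0$ has at most one member. By Lemma~\ref{L:rep}, $\Cm S(X^*,Y^*)$ is representable, and therefore so is $\Cm S$.

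Now take a countable elementary substructure $(X',Y')$ of the incidence structure $(X,Y)$. The construction in Section~\ref{S:family} is a first-order interpretation, so $S'=S(X',Y')$ is an elementary substructure of $S$. Each $y\in Y'$ has infinitely many members in $X'$. Enumerate the pairs $(y,i)$ with $y\in Y'$ and $i\in\{1,2,3\}$. For each pair in turn, choose a member of $y$ in $X'$ that has not yet been chosen, and put it into $X_i$. Put all unchosen elements of $X'$ into $X_1$. Lemma~\ref{L:nonrep} applies to this partition and shows that $\Cm S'$ is not representable.

Finally, $S$ and $S'$ have isomorphic ultrapowers, by the Keisler--Shelah theorem. Sending each subset of $S'$ to its ultrapower embeds $\Cm S'$ into the complex algebra of this common ultrapower. That complex algebra is therefore not representable.
\end{proof}

\section{An extension of Tarski's axiom system}

For $j\ge0$, put $\f M_j=\f L_{8j+7}$. The number $8j+6$ is congruent to $2$ modulo $4$ and is not a sum of two squares. By the Bruck--Ryser theorem~\cite{br} it is not the order of a projective plane, so $\f M_j$ is not representable.

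The equations true in all representable relation algebras are recursively enumerable, by the completeness theorem for first-order logic. Fix an effective enumeration $\varepsilon_0,\varepsilon_1,\dots$ of them. Suppose $\varepsilon_n$ has the $k$ variables $\bar x$. Let $\psi_n(\bar x)$ say that $\bar x$ generates a subalgebra isomorphic to $\f M_j$ for some $j$ with $8j+7\le2^k$. This can be said without quantifiers. There are finitely many such algebras and finitely many generating $k$-tuples in each. For each tuple, one chooses terms for all the elements, asserts that their values are distinct, and lists the operation tables.

Similarly, let $\chi_n(\bar y)$ be a quantifier-free formula saying that $\bar y$ lists the elements of a subalgebra isomorphic to $\f M_n$. Compute a term $t_n$ such that, in simple relation algebras, $t_n=0$ is equivalent to
\begin{equation}\label{E:phi}
\bigl(\varepsilon_n(\bar x)\vee\psi_n(\bar x)\bigr)\wedge\neg\chi_n(\bar y).
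\end{equation}

The new axioms must also be true in the independence models for (R1)--(R10), which are not relation algebras. To arrange this, take nine new variables $v_0,\dots,v_8$, and put
\[
g=\prod_{0\le i<j\le8}\bigl(1;(v_i\cdot-v_j+-v_i\cdot v_j)\bigr);1,
\]
with some fixed bracketing of the product. The $n$th new axiom is
\begin{equation}\tag{E$n$}
0;1+1;(t_n\cdot g)=0;1+1;(0\cdot g).
\end{equation}
Let $\mathcal T$ consist of (R1)--(R10) and all the equations (E$n$).

In a simple relation algebra, $g$ is $1$ when its nine arguments are distinct, and is $0$ otherwise. Thus (E$n$) is true in such an algebra exactly when the algebra has at most eight elements or \eqref{E:phi} holds for all $\bar x$ and $\bar y$.

\begin{lemma}\label{L:basis}
The set $\mathcal T$ is decidable, and its models are exactly the representable relation algebras.
\end{lemma}

\begin{proof}
The equation (E$n$) is computable from $n$, and its length exceeds $n$ because it contains the variables $\bar y$. Hence $\mathcal T$ is decidable.

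Both classes are varieties of relation algebras, the second by Tarski's theorem~\cite{t55}. So it suffices to compare their simple members. A representable algebra satisfies every $\varepsilon_n$ and contains no copy of any $\f M_n$. If it is simple, it therefore satisfies every (E$n$).

Conversely, consider a simple model of $\mathcal T$. If it has at most eight elements, it is representable, as are all relation algebras of that size (see \cite{am}). Otherwise \eqref{E:phi} holds identically for every $n$. The second conjuncts show that no $\f M_j$ embeds into the algebra, so no formula $\psi_n$ is satisfied by any tuple. Hence every $\varepsilon_n$ is true, and the algebra is representable by Tarski's theorem.
\end{proof}

\section{The independence of axiom system $\mathcal T$}

The algebra $\f M_n$ is an independence model for (E$n$). It is a simple relation algebra with more than eight elements, and some tuple in it satisfies $\chi_n$, so (E$n$) fails. Let $m\ne n$. By Lemma~\ref{L:finite}, $\f M_m$ does not embed into $\f M_n$, so no tuple satisfies $\chi_m$. If a $k$-tuple falsifies $\varepsilon_m$ in $\f M_n$, then the subalgebra it generates is not representable. By the same lemma, that subalgebra is $\f M_n$ itself, and $8n+7\le2^k$. The tuple therefore satisfies $\psi_m$. Thus (E$m$) is true in $\f M_n$.

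For $1\le i\le10$, let $\f A_i$ be the model of that name in \cite{agjn}, taken in its smallest version. In it (R$i$) fails and the other nine of Tarski's axioms hold. We show that every (E$n$) holds in these models, by checking that the value of
\[
0;1+1;(x\cdot g)
\]
does not depend on $x$. Here $0$, $1$, and Boolean multiplication are the terms defined in Section~\ref{S:notions}.

In $\f A_1$, addition is projection onto the first argument, so the value is that of $0;1$. In $\f A_2$, the term $1$ denotes an element that is absorbing for relative multiplication, so the second summand is constant. The models $\f A_3$ and $\f A_{10}$ have two elements, their addition is the Boolean join, and in both the term $0;1$ denotes the top element. The whole sum is therefore the top element.

Each of $\f A_4,\dots,\f A_9$ has at most eight elements, is a Boolean algebra under addition and complement, and satisfies $1;0=0;1=0$. Under any assignment, two of the variables $v_0,\dots,v_8$ receive the same value, and the corresponding factor of $g$ is $0$. Hence $x\cdot g=0$ for every $x$.

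Together with Lemma~\ref{L:basis}, this establishes our last result.

\begin{theorem}\label{T:ind}
The set $\mathcal T$ is a decidable, independent equational axiomatization of the representable relation algebras, and it contains Tarski's axioms \textnormal{(R1)--(R10)}.
\end{theorem}

\end{document}
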